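# SUPERSYMMETRIC BLACK HOLES FROM TODA THEORIES: CLASSIFICATION, ABELIAN DUALS AND SELF-DUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $osp(1|2)$ embeddings which produce a two-dimensional black hole in an $N=1$ nonabelian Toda system by the mechanism of [1]. There are three infinite series and the isolated case $osp(2|4)$. At generic level, the quantum chiral algebra of each model coincides with that of an explicit abelian $N=1$ Toda system. For $osp(2|4)$ this leads to a strong–weak self-duality: the chiral algebras at levels $k$ and $2/k$ are isomorphic for every $k\neq0$.

**1.** Delduc, Gervais and Saveliev [1] found the metric of the two-dimensional black hole [2] inside the $N=1$ nonabelian Toda system of $osp(2|4)$, following the bosonic $B_n$ construction of [3]. Their analysis is classical and covers one superalgebra. Super Toda systems for arbitrary $osp(1|2)$ embeddings were set up in [4, 5], and their quantum symmetries are the supersymmetric $W$-algebras [6, 7].

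Several related dualities are known. The supersymmetric black hole by itself is dual to $N=2$ Liouville theory [8]. The chiral algebras of the bosonic $B_n$ models and of their $A_n$ analogues have abelian duals [9, 10]. Level-inverting dualities for cosets of $N=2$ algebras built on $sl(m|n)$ were conjectured in [11] and proved in [12]. The $sl$ series below belongs to that circle of ideas, but the orthosymplectic models do not. To our knowledge, no duality has been found for the model of [1].

Let $\mathcal G$ be a complex basic classical simple Lie superalgebra of rank $r$. We say that an embedding $osp(1|2)\subset\mathcal G$ is of *black hole type* if the degree-zero subalgebra $\mathcal G_0$ is $sl(2)$ plus an even centre and the centralizer of $osp(1|2)$ is one-dimensional. These are the two properties used in [1]. Denote by $\mathcal C^k$ the quantum chiral algebra of the Toda system at level $k$ with the centralizer gauged. We prove the following.

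**(A)** Embeddings of black hole type occur exactly in $sl(2n+2|2n)$, $osp(2n+3|2n)$, $osp(2n+1|2n)$ with $n\ge1$, and in $osp(2|4)$. The target space is always the black hole times a flat space.

**(B)** For generic $k$, the algebra $\mathcal C^k$ is the commutant of $r+1$ purely exponential screening charges in $r+1$ free superfields, with the Gram matrix (11). For every $k\ne0$ it is the limit of these commutants.

**(C)** For $osp(2|4)$, the algebra $\mathcal C^k$ is $N=2$ superconformal with $c=18-6k-12/k$, and $\mathcal C^k\simeq\mathcal C^{2/k}$ for every $k\neq0$.

The ideas of trading an even root for two fermionic screening charges, and of passing to special levels by continuity, come from [9, 10]; see also [13].

**2.** Let $Y_\pm$ be the odd generators of $osp(1|2)$ and $H$ its Cartan element. Then $H$ defines a gradation $\mathcal G=\oplus_m\mathcal G_m$ with $Y_\pm\in\mathcal G_{\pm1}$. Finite-dimensional $osp(1|2)$-modules are direct sums of irreducibles $R_p$, $p\ge0$. In $R_p$ the element $H$ has the simple eigenvalues $p,p-1,\dots,-p$, with alternating parity. Hence $\mathrm{ad}\,Y_+$ maps $\mathcal G_m$ onto $\mathcal G_{m+1}$ for $m\ge0$, and the centralizer has dimension $\dim\mathcal G_0-\dim\mathcal G_1$.

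Suppose the embedding is of black hole type, and let $H_0$ span the centralizer. The centralizer is an orthogonal direct summand of $\mathcal G$, so $(H_0,H_0)\ne0$.

For the classical series, decompose the defining module $U=\oplus U_m$ under $osp(1|2)$, as in [5]. Since $\mathcal G_0$ is even, each $U_m$ has a definite parity.

If $\mathcal G$ is $sl(U)$ or $psl(U)$, the semisimple part of $\mathcal G_0$ is $\oplus_m sl(U_m)$. This forces $U=R_p\oplus R_0$. For $p=2n$ we get $sl(2n+2|2n)$, with a one-dimensional centralizer. For odd $p$ we get $psl(p+1|p+1)$, where the centralizer vanishes.

If $\mathcal G=osp(U)$, then $\mathcal G_0=osp(U_0)\oplus\bigoplus_{m>0}gl(U_m)$, and the $sl(2)$ can arise in three ways.

- $U_0$ is orthogonal of dimension 3. Then $U=R_p\oplus2R_0$ and the centralizer is $so(2)$. We get $osp(2n+3|2n)$ for $p=2n$ and $osp(2n+1|2n)$ for $p=2n-1$.
- $U_0$ is orthogonal of dimension 2 and $\dim U_1=2$. Then $U=R_p\oplus R_1$. The centralizer is nonzero only for $p=1$, which gives $osp(2|4)$.
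- $U_0$ is symplectic of dimension 2. Then $U=R_p\oplus R_0$ is an orthogonal sum, which is impossible because $R_0$ carries no skew form.

For the exceptional superalgebras we count roots. Choose the positive roots to include all those of positive degree. As $\mathcal G_1$ generates $\mathcal G_{>0}$, the simple roots are the even root $\alpha$ of $\mathcal G_0$ and $r-1$ odd roots $\alpha_i$ of degree one. Throughout we normalize $(\alpha,\alpha)=2$ and identify the Cartan subalgebra $\mathfrak h$ with its dual. We have $\mathcal G_1=\oplus L_i$, where $L_i$ is the $sl(2)$-module of lowest weight $\alpha_i$ and spin $j_i=-(\alpha_i,\alpha)/2$. The centralizer therefore has dimension
$$(r+2)-\sum_i(2j_i+1)=3-\sum_i2j_i ,$$
and we need $\sum2j_i=2$. In the lists of simple root systems [14], those with exactly one even root are as follows. There are none for $D(2,1;a)$. There are three for $G(3)$, with $\sum2j_i=1,3,1$. There is one for $F(4)$, with $\sum 2j_i=1$. Thus no exceptional case occurs.

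In the remaining cases we read off from $U$ that
$$Y_\pm=\sum_ie_{\pm\gamma_i},\qquad \gamma_i=\alpha_i+(j_i+m_i)\alpha , \tag{1}$$
where $e_{\pm\gamma_i}$ are root vectors. The data are as follows; the basic weights are mutually orthogonal, and all unlisted $j_i,m_i$ vanish.

- For $sl(2n+2|2n)$: $(\epsilon_i,\epsilon_i)=(-1)^i$, $(\epsilon_*,\epsilon_*)=1$, $\alpha=\epsilon_0-\epsilon_*$, and $\gamma_i=\epsilon_i-\epsilon_{i-1}$ for $-2n<i\le2n$. Here $j_0=j_1=\frac12$ and $m_0=-m_1=\frac12$.
- For $U=R_p\oplus2R_0$: $(\epsilon_i,\epsilon_i)=2(-1)^i$, $(\epsilon_*,\epsilon_*)=2$, $\alpha=\epsilon_*$, $\gamma_1=\epsilon_1$, and $\gamma_i=\epsilon_i-\epsilon_{i-1}$ for $1<i\le p$. Here $j_1=1$ and $m_1=0$.
- For $osp(2|4)$: $(\delta_i,\delta_i)=1$, $(\epsilon,\epsilon)=-1$, $\alpha=\delta_1-\delta_2$, $\gamma_1=\delta_1+\epsilon$, $\gamma_2=\delta_2-\epsilon$. Here $j_1=j_2=\frac12$ and $m_1=-m_2=\frac12$.

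In each case the $\alpha_i$ are isotropic, the $\gamma_i$ form a basis of $H_0^\perp\subset\mathfrak h$, and $\alpha(H_0)\neq0$.

**3.** The Toda equation $D_+(g^{-1}D_-g)=[Y_-,g^{-1}Y_+g]_+$, with $g\in G_0$, follows from the superspace WZNW density $\mathcal L_W$ with a potential [4]. Up to total derivatives,
$$\mathcal L_W(gg')=\mathcal L_W(g)+\mathcal L_W(g')+(D_+g'g'^{-1},g^{-1}D_-g).$$
We constrain the $H_0$ currents to vanish by gauging $g\to e^{\Lambda H_0}ge^{-\Lambda H_0}$, with odd superfields $A_\pm$ proportional to $H_0$:
$$\mathcal L=\mathcal L_W(g)+(D_+gg^{-1},A_-)-(A_+,g^{-1}D_-g)-(gA_+g^{-1},A_-)+(A_+,A_-)+(Y_-,g^{-1}Y_+g). \tag{2}$$

Since $\alpha(H_0)\ne0$, we may write locally $g=se^{\varphi}$ with $s\in SL(2)$ and $\varphi\in H_0^\perp$. Put $B_+=A_+-D_+\varphi$. Because $(\varphi,H_0)=0$, the first five terms of (2) become the same expression in $s,B_+,A_-$, plus $\frac12(D_+\varphi,D_-\varphi)$. Only the components $Bh/2$ and $Ah/2$ of $B_+$ and $A_-$ along the coroot $h$ of $sl(2)$ contribute. In the gauge $s=e^{\omega h/2}e^{\tau\sigma_1}e^{\omega h/2}$ the $SL(2)$ part is
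$$D_+\tau D_-\tau+\mathrm{ch}^2\tau\,(D_+\omega D_-\omega+D_+\omega\,A-B\,D_-\omega)-\mathrm{sh}^2\tau\,BA .$$
Eliminating $A$ and $B$ leaves $D_+\tau D_-\tau-\mathrm{cth}^2\tau\,D_+\omega D_-\omega$.

By (1), the potential is a sum of diagonal matrix elements of $s^{-1}$ in the modules $L_i$, multiplied by $e^{-\gamma_i(\varphi)}$. Set $\tau=\rho+i\pi/2$, reverse the signs of $\varphi$ and $\omega$, and absorb constants by a shift of $\varphi$. We obtain
$$\mathcal L=D_+\rho D_-\rho-\mathrm{th}^2\rho\,D_+\omega D_-\omega+\tfrac12(D_+\varphi,D_-\varphi)+\sum_i P_{j_i}(\rho)\,e^{\gamma_i(\varphi)+2m_i\omega}, \tag{3}$$
with $P_0=1$, $P_{1/2}=\mathrm{sh}\,\rho$ and $P_1=\mathrm{ch}\,2\rho$. This completes the proof of (A).

For $osp(2|4)$, put $\gamma_{1,2}(\varphi)=\psi\pm\chi$. Then
$$\tfrac12\mathcal L=\tfrac12D_+\rho D_-\rho+\tfrac12D_+\psi D_-\psi-\tfrac12\mathrm{th}^2\rho\,D_+\omega D_-\omega-\tfrac12D_+\chi D_-\chi+\mathrm{sh}\rho\;e^\psi\,\mathrm{ch}(\omega+\chi). \tag{4}$$
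The Lagrangian printed in [1] is what remains on erasing $\chi$ and replacing $\mathrm{ch}(\omega+\chi)$ by 1. The $H_0$ symmetry cannot achieve this. Each of the two terms of the potential is invariant under left and right multiplication of $g$ by $e^{\Lambda H_0}$, and hence so is their ratio $e^{2(\omega+\chi)}$. We keep all four superfields.

**4.** We now pass to the quantum theory. Let $k\neq0$ be the level shifted by the dual Coxeter number, so that the classical limit is $k\to\infty$. The supercurrent algebra $V^k(\mathcal G_0)$ has an odd derivation $D$ with $D^2=\partial$. It is freely generated by fermions $\xi_x$ and currents $J_x=D\xi_x$, $x\in\mathcal G_0$, with
$$\xi_x(z)\xi_y(0)\sim\frac{k(x,y)}z,\qquad J_x(z)\xi_y(0)\sim\frac{\xi_{[x,y]}(0)}z . \tag{5}$$
The product of two currents follows by applying $D$. We use two known results on the supersymmetric $W$-algebra $W^k$ of the embedding.

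(i) By [6], $W^k$ is the kernel of the BRST differential $d$ on the supercurrent algebra of $\mathcal G_{\le0}$. The differential anticommutes with $D$ and, up to the signs of the terms,
$$d\xi_x=\sum_\beta\eta^\beta\big(\xi_{[e_\beta,x]_{\le0}}+(Y_-,[e_\beta,x])\big)+k\sum_\beta(e_\beta,x)\,D\eta^\beta . \tag{6}$$
Here $e_\beta$ is a root basis of $\mathcal G_{>0}$ and the $\eta^\beta$ are ghosts. For every $k$, the algebra $W^k$ is freely generated by one superfield of weight $(p+1)/2$ for each summand $R_p$ of $\mathcal G$. Setting the fields with $x\in\mathcal G_{<0}$ to zero defines the Miura homomorphism $\mu:W^k\to V^k(\mathcal G_0)$.

(ii) By [7, Theorem 1.1], for generic $k$ the map $\mu$ is injective and its image is the joint kernel of the charges $S_i=\oint D\eta^{\gamma_i}$. Here and below, generic means outside a countable set. The ghosts dual to $L_i$ span a copy of $L_i^*$ which is annihilated by the positive modes. They generate a $V^k(\mathcal G_0)$-module $M_i$ with a compatible action of $D$, and $S_i$ maps $V^k(\mathcal G_0)$ to $M_i$. By skew-symmetry of the operator product, $S_iX=0$ means
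$$\sum_{n\ge0}\frac{(-\partial)^n}{n!}\,X_{(n)}D\eta^{\gamma_i}=0 . \tag{7}$$

By (6), $W^k$ contains $\xi_{H_0}$ and $J_{H_0}$. The chiral algebra $\mathcal C^k$ of the gauged model is their commutant in $W^k$.

For a space $E$ with a nondegenerate scalar product, let $F(E)$ be the algebra of free superfields with $\xi_u(z)\xi_v(0)\sim u\cdot v/z$ and $J_u(z)J_v(0)\sim u\cdot v/z^2$. Let $F_u$ be the Fock module generated by $e^u$, with $De^u=\xi_ue^u$, and put
$$Q_u=\oint\xi_ue^u .$$
The chiral algebra of the abelian $N=1$ Toda system with potential $\sum_u e^{u\cdot\Phi}$ is the joint kernel of the charges $Q_u$ in $F(E)$.

**5.** Take $E$ to be the orthogonal sum of a copy $\hat{\mathfrak h}$ of $\mathfrak h$ and a plane spanned by $b_+,b_-$, with
$$\hat t\cdot\hat t'=(t,t')/k,\qquad b_\pm\cdot b_\pm=0,\qquad b_+\cdot b_-=k .$$
The vector $\nu=\hat\alpha+(b_+-b_-)/k$ satisfies $\nu\cdot\nu=0$ and $\nu\cdot b_\pm=\mp1$. With $e,h,f$ the standard basis of $sl(2)$ and $t\in\mathfrak h$, define a map $\iota$ from $V^k(\mathcal G_0)$ to $\oplus_{n\in\mathbb Z}F_{n\nu}$, commuting with $D$, by
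$$\xi_t\mapsto k\,\xi_{\hat t},\qquad \xi_e\mapsto\xi_{b_+}e^{\nu},\qquad\xi_f\mapsto\xi_{b_-}e^{-\nu}. \tag{8}$$
This is a superfield form of the inverse Kazama–Suzuki construction [15].

Let us check (5). The products of the fermions, and the action of $J_t$, are immediate. In free-field normal order,
$$J_e=(J_{b_+}-\xi_{b_+}\xi_\nu)e^\nu,\qquad J_f=(J_{b_-}+\xi_{b_-}\xi_\nu)e^{-\nu}.$$
In $\xi_e(z)J_e(0)$ the two simple poles cancel. In $\xi_e(z)J_f(0)$ the residue is $-\xi_{b_+}+k\xi_\nu+\xi_{b_-}=k\xi_{\hat\alpha}$, which is the image of $\xi_h$. The other relations follow by applying $D$, skew-symmetry, and the symmetry $b_+\leftrightarrow b_-$, $\nu\to-\nu$.

The map $\iota$ is injective for every $k\ne0$. To see this, assign degree 0 to $e^{\pm\nu}$ and $J_\nu$, degree 1 to $J_{b_\pm}$ and to $J_{\hat t}$ with $t\perp\alpha$, and degree $1/3$ to the fermions. Derivatives do not change the degree, and all contractions lower it. The leading terms of $J_e,J_f,J_h$ are
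$$x=e^\nu J_{b_+},\qquad y=e^{-\nu}J_{b_-},\qquad e^\nu y-e^{-\nu}x .$$
Now $e^\nu,x,y$ and their derivatives are independent variables, and the last expression has nonzero derivative with respect to $e^\nu$. So these three terms and all their derivatives are algebraically independent. The remaining generators are triangular in the remaining free fields. Therefore the Poincaré–Birkhoff–Witt monomials have linearly independent images.

Next we find the part of the image lying in $F_0=F(E)$. It contains $F(\hat{\mathfrak h})$, so it has the form $F(\hat{\mathfrak h})\otimes K'$, where $K'$ is built from the superfields of the $b$-plane. The product of $\xi_{b_+}e^{b_+}$ with each field (8) is regular. For $\xi_e$, the fermions give a zero and the exponentials a simple pole; for $\xi_f$ it is the reverse. The same holds for $b_-$, and the charges $Q_{b_\pm}$ anticommute with $D$. Hence $K'$ lies in the joint kernel $K$ of $Q_{b_+}$ and $Q_{b_-}$.

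The $b_\pm$ are proportional to the two isotropic simple roots of $sl(2|1)$. By (i) and (ii) for that superalgebra, $K$ is, for generic $k$, freely generated by two superfields of weights 1 and $3/2$. Its character is
$$\prod_{n\ge1}\frac{(1+q^{n+1/2})^2}{(1-q^n)(1-q^{n+1})}. \tag{9}$$
The character of $K'$ counts the neutral monomials in $\xi_e,\xi_f,J_e,J_f$ and their derivatives. It is the constant term in $\zeta$ of
$$\prod_{n\ge1}\frac{(1+\zeta q^{n-1/2})(1+\zeta^{-1}q^{n-1/2})}{(1-\zeta q^n)(1-\zeta^{-1}q^n)}=(1-\zeta)\prod_{n\ge1}\frac{(1+q^{n-1/2})^2}{(1-q^n)^2}\sum_{l\in\mathbb Z}\frac{\zeta^l}{1+q^{l+1/2}},$$
where we used Ramanujan's ${}_1\psi_1$ sum for $|q|<|\zeta|<1$. The terms $l=0,-1$ give the factor $(1-q)/(1+q^{1/2})^2$, so the constant term equals (9). Thus $K'=K$ for generic $k$.

It remains to express the Toda charges $S_i$ in free fields. Put
$$a_i=-\hat\gamma_i+\frac{(j_i-m_i)\,b_++(j_i+m_i)\,b_-}{k}. \tag{10}$$
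From $(\gamma_i,\alpha)=2m_i$ we get $a_i\cdot\nu=0$. From (1) we get $(\alpha_i,\alpha_l)=(\gamma_i,\gamma_l)+2j_ij_l-2m_im_l$. Hence
$$a_i\cdot a_l=\frac{(\alpha_i,\alpha_l)}k,\qquad a_i\cdot b_\pm=j_i\pm m_i,\qquad b_+\cdot b_-=k,\qquad b_\pm\cdot b_\pm=0 . \tag{11}$$

The space $\oplus_nF_{a_i+n\nu}$ is a $V^k(\mathcal G_0)$-module through $\iota$. The vectors $|s\rangle=e^{a_i+(s+m_i)\nu}$ are annihilated by all positive modes. The zero modes of $J_e$ and $J_f$ act on them by
$$e|s\rangle=(j_i-s)|s+1\rangle,\qquad f|s\rangle=(j_i+s)|s-1\rangle .$$
The vectors with $|s|\le j_i$ therefore span a copy of $L_i^*$, in which $e^{a_i}=|{-m_i}\rangle$ has weight $-\gamma_i$.

The module induced from $L_i^*$ is a product of Fock modules with a Weyl module of affine $sl(2)$ at level $k-2$. For irrational $k$ it is irreducible. It then coincides with $M_i$ and embeds in $\oplus_nF_{a_i+n\nu}$, with $\eta^{\gamma_i}\mapsto e^{a_i}$.

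This embedding respects $D$. Indeed, the difference of the two actions of $D$ supercommutes with $V^k(\mathcal G_0)$. It sends $|s\rangle$ to a vector $\xi_u|s\rangle$ which is annihilated by the positive modes of all the fermions (8). This forces $u$ to be orthogonal to $\hat{\mathfrak h}$ and to $b_\pm$, so $u=0$. Consequently, for $X$ with $\iota X\in F(E)$, condition (7) is equivalent to $Q_{a_i}\iota X=0$.

The sector $F_{n\nu}$ has $H_0$-charge $n\alpha(H_0)$, so $\iota\mu(\mathcal C^k)$ lies in $F_0$. The commutant of $\xi_{H_0}$ and $J_{H_0}$ in $F(E)$ is $F(E')$, where $E'=\hat H_0^\perp$. This space has dimension $r+1$, and the vectors $a_i,b_\pm$ are a basis of it. We arrive at
$$\mathcal C^k\simeq\ker Q_{b_+}\cap\ker Q_{b_-}\cap\bigcap_i\ker Q_{a_i}\ \subset F(E')\qquad(k\text{ generic}), \tag{12}$$
which is the first part of (B).

**6.** To reach all levels, we show that $\mu$ is injective for every $k\ne0$. The argument is modelled on the one for ordinary $W$-superalgebras [16].

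Filter the BRST complex by the number of derivatives $\partial$. The associated graded algebra is freely and supercommutatively generated by the derivatives of $\xi_x,J_x,\eta^\beta,D\eta^\beta$. On it, $d$ is the derivation given by (6) and by $dJ_x=-Dd\xi_x$ with the term $k\partial\eta$ omitted.

Let $I$ be the ideal generated by the variables $y=\partial^n\xi_x,\ \partial^nJ_x$ with $x\in\mathcal G_{<0}$. Suppose $0\ne X\in W^k$ and $\mu X=0$. Then the symbol of $X$ lies in $I$ and is annihilated by $d$. Let $X_p$, $p\ge1$, be its part of lowest degree in the variables $y$. Then
$$\sum_y(dy\bmod I)\,\frac{\partial X_p}{\partial y}=0 . \tag{13}$$

The expressions $dy\bmod I$ are linear in the ghosts. Their coefficient matrix is block triangular with respect to the number of derivatives, and all its diagonal blocks are equal. We evaluate this block at the point where the fermions of $\mathcal G_0$ vanish and the currents of $\mathcal G_0$ equal a regular element $t\in\mathfrak h$. Regarding $\eta$ and $\eta'=D\eta$ as vectors in $\mathcal G_{>0}$, the block is, up to signs,
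$$(\eta,\eta')\mapsto\big(k\eta'+[Y_-,\eta]_{>0},\ \ [t,\eta]+[Y_-,\eta']_{>0}\big).$$
The terms with $Y_-$ lower the degree, while $k$ and $\mathrm{ad}\,t$ are invertible on $\mathcal G_{>0}$. So the block is invertible at this point. It is therefore invertible after localization at a nonzero polynomial in the currents, since the fermions are nilpotent. Then (13) gives $\partial X_p/\partial y=0$ for all $y$, a contradiction.

Now fix a conformal weight. By (i), the corresponding subspace of $W^k$ is the kernel of a finite matrix polynomial in $k$, and its dimension does not depend on $k$. It therefore varies continuously with $k$. The same holds for its $H_0$-neutral part, because $d$ preserves the charge and the dimension of each charge sector is upper semicontinuous.

The map $\iota\mu$ is injective and depends continuously on $k\ne0$. The neutral part of its image is $F(\mathbb C\hat H_0)\otimes\iota\mu(\mathcal C^k)$. Identify the spaces $F(E')$ for different $k$ by means of the monomials in the creation modes of $a_i,b_\pm$. It follows that, in each weight, $\iota\mu(\mathcal C^k)$ is a subspace of $F(E')$ of constant dimension which varies continuously with $k\neq0$. Together with (12), this completes the proof of (B).

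All the vectors $u=a_i,b_\pm$ are isotropic. Define $w\in E'$ by $w\cdot u=-\frac12$ for all of them. With the background charge $w$, each $e^u$ is a superprimary field of weight $\frac12$, so the free-field super-Virasoro generators lie in the kernel (12). By continuity they belong to $\mathcal C^k$ for all $k\ne0$. The central charge is
$$c=\tfrac32(r+1)-12\,w\cdot w . \tag{14}$$

**7.** We return to $osp(2|4)$. Here $\alpha_{1,2}=\delta_2\pm\epsilon$ and $(\alpha_1,\alpha_2)=2$. In the basis $a_1,a_2,b_+,b_-$ the Gram matrix (11) is
$$\begin{pmatrix}0&2/k&1&0\\ 2/k&0&0&1\\ 1&0&0&k\\ 0&1&k&0\end{pmatrix}. \tag{15}$$
The permutation
$$\sigma:\quad a_1\leftrightarrow b_+,\qquad a_2\leftrightarrow b_-$$
transforms (15) into the same matrix with $k$ replaced by $2/k$. It therefore induces an isomorphism, commuting with $D$, between the algebras $F(E')$ at levels $k$ and $2/k$. This isomorphism permutes the four screening charges.

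By (12), $\sigma$ maps $\iota\mu(\mathcal C^k)$ onto $\iota\mu(\mathcal C^{2/k})$ for generic $k$. In the monomial basis $\sigma$ does not depend on $k$, and by Section 6 both subspaces are continuous in $k\ne0$. Hence
$$\mathcal C^k\simeq\mathcal C^{2/k}\qquad\text{for every }k\neq0 . \tag{16}$$

From (15) we find
$$w=\tfrac12(1-k)(a_1+a_2)+\tfrac12(1-2/k)(b_++b_-),\qquad w\cdot w=\tfrac12(k+2/k-2),$$
so that (14) gives
$$c=18-6k-\frac{12}k .$$

The planes $E_+=\langle a_1,b_-\rangle$ and $E_-=\langle a_2,b_+\rangle$ are isotropic and dual to each other. Let $j_F$ be the fermion bilinear under which $\xi_u$ has charge $\pm1$ for $u\in E_\pm$. Write $w=w_++w_-$ with $w_\pm\in E_\pm$, and put
$$j=j_F+2J_{w_--w_+}.$$
The product of $j$ with each of the four screening currents is regular. So $j$ belongs to $\mathcal C^k$ for generic $k$, and by continuity for all $k\ne0$. It is the $U(1)$ current of the standard free-field $N=2$ algebra with background charge $w$, and its level is $2-4\,w\cdot w=c/3$. This completes the proof of (C).

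The isomorphism (16) says more than the equality of central charges. We have $osp(2|4)=R_0\oplus R_1\oplus3R_2$, where two of the $R_2$ carry opposite nonzero $H_0$-charges. By (i), the character of $\mathcal C^k$ is therefore the $N=2$ character (9) multiplied by $1+q^3+\dots$. Thus $\mathcal C^k$ contains further currents, starting at spin 3, and (16) identifies all their operator products.

In the model (4), the pair $b_\pm$ represents the black hole and the pair $a_1,a_2$ represents the cosmological term. The duality exchanges these two roles and sends weak coupling to strong coupling. Our statements concern the chiral algebras of the complexified, gauged models. Real forms, and the equality of the correlation functions of non-chiral fields, are not treated here.
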